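# Topological groups with a countable network and different dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arhangel'skii asked whether dim G = ind G = Ind G for every topological group G with a countable network. We show in ZFC that the answer is negative, and we determine all possible values. Whenever 1 ≤ d ≤ n ≤ ∞, there is a connected precompact abelian group with a countable network such that dim G = d and ind G = Ind G = n.

## 1. Introduction

All spaces are Tychonoff. A space is *cosmic* if it has a countable network or, equivalently, is a continuous image of a separable metrizable space. Every cosmic space satisfies dim ≤ ind = Ind, and if dim = 0 then Ind = 0.

**Problem (Arhangel'skii).** Is dim G = ind G = Ind G for every cosmic topological group G?

This is Problem 1 in the survey of Dikranjan and Shakhmatov [DS], and one of the classical problems highlighted in [AvM]. It was still listed as open in August 2026 [L2, Question 1].

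**Previous results.** Pasynkov proved that the three dimensions agree for locally compact groups (see [DS]). The preprint [L2] states that dim = Ind for stratifiable groups. Shakhmatov [S] constructed a precompact group with dim = 1 and ind = Ind = ∞ in the larger class of Lindelöf Σ-spaces.

For spaces without group structure, Delistathis and Watson [DW] gave a cosmic example with dim = 1 and ind ≥ 2 under CH. Dow and Hart [DH] corrected the construction and carried it out under Martin's Axiom for σ-centered posets. Charalambous [Ch] obtained a cosmic space with dim = 1 and ind = 2 in ZFC.

**New results.** We work in ZFC. Let d be a positive integer and let d ≤ n ≤ ∞.

**Theorem A.** *There is a cosmic space X such that*

$$\dim X^k=d\quad\text{and}\quad \operatorname{ind}X^k=\operatorname{Ind}X^k=n\qquad\text{for every integer }k\ge1.$$

**Theorem B.** *For this X, the free topological group F(X) and the free abelian topological group A(X) are cosmic and satisfy dim = d and ind = Ind = n. There is also a connected precompact abelian cosmic group with these dimensions.*

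Together with the trivial group and $\mathbb T^\omega$, these examples realize every triple of dimensions allowed by the restrictions in the first paragraph. Even for spaces, I know of no earlier cosmic example for which a gap greater than one was proved. Section 7 explains a conflict with a claim in [L1] about first countable spaces.

**Method.** We use the strategy by which Juhász, van Mill, Soukup and Szentmiklóssy [JMSS] transferred the gap between pinning down number and density to groups. They first pass to a subspace whose invariants do not grow in finite powers. They then take its free group, which is assembled from countably many pieces of those powers. We also use their cone construction to obtain connectedness.

For dimension, the first step is the difficult one. If X contains an arc, as the space of [DH] does, then all dimensions of F(X) are infinite. Section 4 gives a way to choose subspaces whose dimensions do not grow in powers. It is inspired by the metrizable examples of Anderson and Keisler [AK]; see also [K]. Section 5 constructs cosmic spaces whose dimension gap survives this choice.

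## 2. Preliminaries

Write $I=[0,1]$, $Q=I^\omega$, $C=\{0,1\}^\omega$ and $\mathfrak c=|C|$. Subspaces, countable sums and countable products of cosmic spaces are cosmic. So is any space covered by countably many cosmic subspaces. Cosmic spaces are hereditarily Lindelöf and perfectly normal.

A closed set $L\subseteq Z$ is a *partition* between A and B if $Z\setminus L$ is the union of disjoint open sets $U\supseteq A$ and $V\supseteq B$. For a continuous real function f and $a<b$, an *$(f,a,b)$-partition* is a partition between $\{f\le a\}$ and $\{f\ge b\}$.

We use the following standard facts from [E, Chapters 1–3].

**(D1)** For cosmic spaces, dim ≤ ind = Ind. For separable metrizable spaces all three agree.

**(D2)** In perfectly normal spaces, dim and Ind are monotone under passage to subspaces and satisfy the countable closed sum theorem. The sum theorem also applies to locally closed sets, since these are $F_\sigma$.

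**(D3)** The limit of an inverse sequence of separable metrizable spaces of dimension at most d has dimension at most d [E, 1.13.4].

**(D4)** Let f be a continuous real function on a metrizable space Z, let $Z'\subseteq Z$, and let $a<a'<b'<b$. For every $(f,a',b')$-partition $L'$ of $Z'$, there is an $(f,a,b)$-partition L of Z with $L\cap Z'\subseteq L'$ [E, 1.2.9].

**(D5)** In a separable metrizable space, a partition between two disjoint closed sets can be chosen to miss any given zero-dimensional subspace. A separable metrizable space of dimension less than d is a union of d subspaces of dimension at most zero.

**(D6)** If in $I^d$ or Q one chooses a partition between each pair of opposite faces, these partitions have a common point.

A family of functions *generates* the coarsest topology making all of them continuous.

**Lemma 2.1.** *Let a family $\mathcal F$ of real functions generate the topology of a cosmic space Z. Let $(B_\lambda)$ be an indexed family of closed sets. Suppose that, for every $f\in\mathcal F$ and all rationals $a<b$, the set $B_\lambda$ is an $(f,a,b)$-partition for infinitely many λ. If every point lies in $B_\lambda$ for at most $m<\infty$ indices λ, then $\operatorname{ind}Z\le m$.*

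*Proof.* The open sets whose boundary lies in some $B_\lambda$ form a subbase. Hence Z has a base in which each boundary is covered by finitely many $B_\lambda$. If $m=0$, these boundaries are empty.

If $m>0$, each space $B_\lambda$, with the family $(B_\mu\cap B_\lambda)_{\mu\ne\lambda}$, satisfies the hypothesis for $m-1$. By induction, (D1) and (D2), the boundaries have ind at most $m-1$. ∎

The argument for the next lemma is used in [DH].

**Lemma 2.2.** *If the topology of a cosmic space Z is the supremum of an upward directed family of separable metrizable topologies of dimension at most d, then $\dim Z\le d$.*

*Proof.* Let $\mathcal U$ be a finite open cover. Since Z is hereditarily Lindelöf, the family contains a sequence $\tau_0\subseteq\tau_1\subseteq\cdots$ whose supremum $\tau_\infty$ contains $\mathcal U$. The space $(Z,\tau_\infty)$ is the inverse limit of the spaces $(Z,\tau_j)$ under the identity maps. By (D3), $\mathcal U$ has a finite open refinement in which every point lies in at most $d+1$ sets. ∎

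## 3. From finite powers to groups

Embed βX in $\mathbb T^{C(\beta X,\mathbb T)}$ by evaluation, and let P(X) be the subgroup generated by X. This group is precompact. The subgroup generated by βX is algebraically free abelian on βX, because a continuous map $\beta X\to\mathbb T$ can take arbitrary values on a finite set.

The following is the transfer step of [JMSS], with closed embedded pieces in place of continuous images. Such decompositions are standard in the theory of free topological groups [AT, Chapter 7].

**Proposition 3.1.** *Let X be cosmic, with $\dim X^k=d$ and $\operatorname{ind}X^k=n$ for all $k\ge1$. Then each of F(X), A(X) and P(X) is cosmic and has dim = d and ind = Ind = n.*

*Proof.* Let G be one of these groups, written multiplicatively, and let H be the corresponding group over βX. The inclusion $X\to\beta X$ extends to a continuous injective homomorphism $\iota:G\to H$.

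Let $\mathcal N$ consist of the closures in βX of the members of a countable network for X. Any finitely many distinct points of X lie in pairwise disjoint members of $\mathcal N$.

Take nonzero integers $m_1,\dots,m_k$ and sets $N_1,\dots,N_k\in\mathcal N$. Require consecutive $N_i$ to be disjoint if $G=F(X)$, and all $N_i$ to be pairwise disjoint otherwise. By uniqueness of normal forms, the continuous map

$$w:N_1\times\dots\times N_k\to H,\qquad w(x_1,\dots,x_k)=x_1^{m_1}\cdots x_k^{m_k},$$

is injective. By compactness it is a closed embedding.

Thus $G_w=\iota^{-1}(\operatorname{im}w)$ is closed in G. Again by uniqueness of normal forms, the same formula defines a continuous bijection $\prod_i(N_i\cap X)\to G_w$. Its inverse $w^{-1}\circ\iota$ is continuous, so $G_w$ embeds in $X^k$.

The countably many sets $G_w$ cover all of G except the identity. Hence G is cosmic. Since G also contains X, (D1) and (D2) give the stated dimensions. ∎

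## 4. Subspaces whose dimensions do not grow in powers

Fix pairwise disjoint Cantor sets $K_m\subseteq\mathbb R\setminus\mathbb Q$, for $m\in\omega$, such that every nonempty open interval contains infinitely many of them. They can be chosen recursively, one inside each rational interval. Put

$$D_l=\bigcup_{m\ge l}K_m.$$

A family $\mathcal F$ of real functions on a space Y is a *$(d,n)$-family* if it generates the topology and satisfies:

- **(a)** For every $y\in Y$, the set $\{f\in\mathcal F:f(y)\notin\mathbb Q\}$ is finite and has at most n elements.
- **(b)** For every finite $\mathcal E\subseteq\mathcal F$ there is l such that, for every $y\in Y$, at most d functions $f\in\mathcal E$ satisfy $f(y)\in D_l$.

Given a map $\pi:Y\to C$, call a set $T\subseteq Y$ *wide* if $|\pi(T)|=\mathfrak c$.

**Proposition 4.1.** *Let Y be a cosmic space with a $(d,n)$-family $\mathcal F$. Let $\pi:Y\to C$ be continuous, and let $\mathcal T$ be a nonempty family of at most $\mathfrak c$ wide sets. Then some $X\subseteq Y$ meets every member of $\mathcal T$ and satisfies $\dim X^k\le d$ and $\operatorname{ind}X^k\le n$ for all $k\ge1$.*

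*Proof.* Let Π be the countable family of $\{0,1\}$-valued coordinate functions of π. Adding them does not affect (a) or (b), so assume $\Pi\subseteq\mathcal F$.

**Choice of X.** Fix homeomorphisms $g_{k,m}:C^k\to K_m$ for $k\ge1$ and $m\in\omega$. For $y\in Y$, let $\Phi(y)\subseteq C$ consist of all entries of all tuples

$$g_{k,m}^{-1}(f(y)),\qquad\text{where } k\ge1,\ m\in\omega,\ f\in\mathcal F,\ f(y)\in K_m.$$

By (a), $\Phi(y)$ is countable. List $\mathcal T$ as $(T_\alpha)_{\alpha<\mathfrak c}$, allowing repetitions. Recursively choose $y_\alpha\in T_\alpha$ with

$$\pi(y_\alpha)\notin\bigcup_{\beta<\alpha}\bigl(\Phi(y_\beta)\cup\{\pi(y_\beta)\}\bigr).\tag{1}$$

This is possible because fewer than $\mathfrak c$ values are excluded. Put $X=\{y_\alpha:\alpha<\mathfrak c\}$. Then π is injective on X.

Let $X^{(k)}\subseteq X^k$ be the set of tuples with distinct entries. Sorting tuples by which entries coincide writes $X^k$ as a finite union of locally closed copies of spaces $X^{(j)}$, with $j\le k$. By (D2), it suffices to bound the dimensions of each $X^{(k)}$.

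**Partitions.** The topology of $X^{(k)}$ is generated by the functions $f^i(x)=f(x_i)$, for $f\in\mathcal F$ and $i\le k$. Define

$$B(i,f,m)=\{x\in X^{(k)}: f(x_i)=g_{k,m}(\pi(x_1),\dots,\pi(x_k))\}.$$

If $K_m\subseteq(a,b)$, this closed set is an $(f^i,a,b)$-partition. The two open sides are obtained by replacing the equality with < and >. For given $a<b$, this holds for infinitely many m.

Suppose that $x\in B(i,f,m)$. Then $f(x_i)\in K_m$, and $\pi(x_j)\in\Phi(x_i)$ for every j. By (1), no entry of x was chosen later than $x_i$. Since the entries are distinct and the $K_m$ are disjoint,

$$x\text{ determines }i,\quad\text{and}\quad x\text{ and }f\text{ together determine }m.\tag{2}$$

**The bound on ind.** Assume $n<\infty$. By (2) and (a), every x lies in $B(i,f,m)$ for at most n triples $(i,f,m)$. Lemma 2.1 gives $\operatorname{ind}X^{(k)}\le n$.

**The bound on dim.** For finite $\mathcal E\subseteq\mathcal F$, let $\tau_{\mathcal E}$ be the topology on $X^{(k)}$ generated by the $f^i$ with $f\in\mathcal E\cup\Pi$. These countably many functions separate points, so $\tau_{\mathcal E}$ is separable metrizable.

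Take l from (b), and keep only the sets $B(i,f,m)$ with $f\in\mathcal E\cup\Pi$ and $m\ge l$. Their defining functions are $\tau_{\mathcal E}$-continuous, so they supply the partitions required by Lemma 2.1 for this topology. Those with $f\in\Pi$ are empty. By (2) and (b), each point lies in them for at most d triples.

Lemma 2.1 and (D1) give $\dim(X^{(k)},\tau_{\mathcal E})\le d$. Lemma 2.2 now gives $\dim X^{(k)}\le d$. ∎

## 5. A dimension gap that survives the choice of a subspace

**Proposition 5.1.** *For every integer $n\ge1$, there are a cosmic space $Y_n$ with a $(1,n)$-family, a continuous map $\pi:Y_n\to C$, and a family $\mathcal T$ of at most $\mathfrak c$ wide sets, such that every $X\subseteq Y_n$ meeting all members of $\mathcal T$ has $\operatorname{Ind}X\ge n$.*

As in [DW] and [DH], we place sets of positive dimension inside all possible partitions. We use a σ-ideal to iterate this step, and convergent sequences to preserve a countable network.

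### 5.1. A space of convergent sequences

Let $Q_0\subseteq Q$ be the countable dense set of points whose coordinates are rational and eventually zero. Let $R=Q_0^\omega$, where each factor has the **discrete** topology. Then R is zero-dimensional and separable metrizable. Define

$$M=\{(r,t)\in R\times Q: r_k\to t\text{ in }Q\}.$$

A separable metrizable space is *countable-dimensional* if it is a countable union of subspaces of dimension at most zero. The next proof is a diagonal argument in the spirit of [RSW].

**Lemma 5.2.** *M is not countable-dimensional.*

*Proof.* Suppose $M=\bigcup_{i\in\omega}M_i$ with $\dim M_i\le0$. By (D5), choose a partition $L_i$ in $R\times Q$ between $\{t(i)=0\}$ and $\{t(i)=1\}$ that misses $M_i$. The closed set $L=\bigcap_iL_i$ misses M. By (D6), it meets $\{r\}\times Q$ for every $r\in R$.

Fix a compatible metric on Q and a continuous surjection $\varphi:I\to Q$. We define r recursively. Given $r_0,\dots,r_{k-1}$, let $F_k$ be the closure in Q of

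$$\{t:(r',t)\in L\text{ for some }r'\text{ beginning with }r_0,\dots,r_{k-1}\}.$$

This set is nonempty. Put $\lambda_k=\min\varphi^{-1}(F_k)$, and choose $r_k\in Q_0$ within $2^{-k}$ of $\varphi(\lambda_k)$.

The sets $F_k$ decrease, so $(\lambda_k)$ is nondecreasing and converges to some λ. Put $t=\varphi(\lambda)$. Then $r_k\to t$, so $(r,t)\in M$. Also $t\in F_k$ for every k, so every neighbourhood of $(r,t)$ meets L. Thus $(r,t)\in L\cap M$, a contradiction. ∎

### 5.2. Large sets

Fix an integer $n\ge1$, and let $E=C^n\times M$. We call its product topology the *metric topology*, and use only this topology in 5.2 and 5.3.

Write points of E as $(p,r,t)$, with $p=(p_1,\dots,p_n)$, and put

$$h_i(p,r,t)=t(i),\qquad \rho(p,r,t)=(p,r),\qquad \pi(p,r,t)=p_n.$$

The map ρ is injective. Let $\mathcal G$ be the family of characteristic functions of the sets $\rho^{-1}(W)$, for W clopen in $C^n\times R$. The metric topology is generated by $\mathcal G$ together with the $h_i$.

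For a sequence $s\in C^j$ of length $|s|=j\le n$, let $E_s$ be the set of points whose p extends s. Write $sc$ for s followed by $c\in C$. We define *s-small* subsets of E by downward recursion, and call all other subsets *s-large*.

- If $|s|=n$, then A is s-small when $A\cap E_s$ is countable-dimensional.
- If $|s|<n$, then A is s-small when it is $sc$-large for fewer than $\mathfrak c$ points $c\in C$.

By downward induction, using $\operatorname{cf}\mathfrak c>\omega$, the s-small sets form a σ-ideal. This ideal contains $E\setminus E_s$ and every zero-dimensional subset of E. By Lemma 5.2, it does not contain E.

**Lemma 5.3.** *If A is s-large, there are $i\in\omega$ and rationals $a<b$ such that every $(h_i,a,b)$-partition of A is s-large.*

*Proof.* Otherwise choose an s-small partition for each of the countably many triples $(i,a,b)$, and remove all of them from A. In the remaining set $A'$, the empty set is an $(f,a,b)$-partition for all $f\in\mathcal G\cup\{h_i:i\in\omega\}$ and all rationals $a<b$. Lemma 2.1 gives $\operatorname{ind}A'\le0$. So A is a countable union of s-small sets, a contradiction. ∎

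### 5.3. A tree of partitions

We construct a tree $S\subseteq\bigcup_{j<n}C^j$ and, for each $s\in S$, an s-large set $A_s\subseteq E_s$. Start with $\emptyset\in S$ and $A_\emptyset=E$.

Given $A_s$, choose $(i_s,a_s,b_s)$ by Lemma 5.3. Let $\mathcal L_s$ be the family of all $(h_{i_s},a_s,b_s)$-partitions of $A_s$. It is nonempty, has at most $\mathfrak c$ members, and consists of s-large sets.

If $|s|<n-1$, list $\mathcal L_s$ as $(L_\alpha)_{\alpha<\mathfrak c}$ with every member repeated $\mathfrak c$ times. Recursively choose distinct points $c_\alpha\in C$ such that $L_\alpha$ is $sc_\alpha$-large. The immediate successors of s in S are the sequences $u=sc_\alpha$.

The countably many sets $\mathbb R\setminus D_0,K_0,K_1,\dots$ cover $\mathbb R$. So for each such u we can choose one of them, $J_u$, for which

$$A_u=L_\alpha\cap E_u\cap h_{i_s}^{-1}(J_u)\tag{3}$$

is u-large. This completes the recursion. It ensures:

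$$\text{if }|s|<n-1\text{ and }L\in\mathcal L_s,\text{ then there are }\mathfrak c\text{ many }c\text{ with }sc\in S\text{ and }A_{sc}\subseteq L.\tag{4}$$

Put

$$Y_n=\bigcup\{A_s:s\in S,\ |s|=n-1\},\qquad \mathcal T=\bigcup\{\mathcal L_s:s\in S,\ |s|=n-1\}.$$

Then $|\mathcal T|\le\mathfrak c$. If $|s|=n-1$, an s-large set meets $\mathfrak c$ many sets $E_{sc}$, so every member of $\mathcal T$ is wide. The sets $A_s$ decrease along branches, and therefore

$$Y_n\cap E_s\subseteq A_s\qquad(s\in S).\tag{5}$$

### 5.4. The cosmic topology

For $(r,t)\in M$ write $r_\omega=t$. For $s=(s_1,\dots,s_{|s|})$ and $p\in C^n$, let $\Delta_s(p)$ be the least k such that $p_j(k)\ne s_j(k)$ for some $j\le|s|$. If there is no such k, put $\Delta_s(p)=\omega$. The map $\Delta_s:C^n\to\omega+1$ is continuous, and it equals ω exactly when p extends s.

For $s\in S$ define

$$f_s(p,r,t)=r_{\Delta_s(p)}(i_s).$$

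The definition gives two properties.

- **(F1)** On $E_s$ we have $f_s=h_{i_s}$.
- **(F2)** Every point outside $E_s$ lies in a set $\rho^{-1}(W)$, with W clopen, on which $f_s$ has a constant rational value.

Let τ be the topology on E generated by $\mathcal F=\mathcal G\cup\{f_s:s\in S\}$. It is Tychonoff because $\mathcal G$ separates points. Give $Y_n$ the topology induced by τ.

**The topology τ is cosmic.** Let Ω be the space of continuous maps $\omega+1\to Q$ with the uniform metric. It is separable, and evaluation $(\omega+1)\times\Omega\to Q$ is continuous. The injection

$$E\to C^n\times R\times\Omega,\qquad (p,r,t)\mapsto\bigl(p,r,(r_k)_{k\le\omega}\bigr),$$

induces a separable metrizable topology on E. Every member of $\mathcal F$ is continuous in that topology. Hence $(E,\tau)$ is a continuous image of a separable metrizable space.

**On $Y_n$, the family $\mathcal F$ is a $(1,n)$-family.** By (F2), $f_s(p,r,t)$ can be irrational only if s is an initial segment of p. At most n members of S are initial segments of p, which proves (a).

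For (b), let $S'\subseteq S$ be finite. Choose l such that $J_u\cap D_l=\emptyset$ for every nonempty initial segment u of a member of $S'$. Suppose that $y\in Y_n$ and $f_s(y),f_{s'}(y)\in D_l$ for distinct $s,s'\in S'$. Then $y\in E_s\cap E_{s'}$, so we may assume that $s'$ properly extends s.

Let u be the initial segment of $s'$ of length $|s|+1$. By (5), $y\in A_u$. By (F1) and (3), $f_s(y)\in J_u$, contradicting the choice of l. This proves (b).

### 5.5. The lower bound

Let $X\subseteq Y_n$ meet every member of $\mathcal T$, and give $X_s=X\cap A_s$ the topology τ. We prove by downward induction that

$$\operatorname{Ind}X_s\ge n-|s|\qquad(s\in S).$$

The case $s=\emptyset$ will finish the proof of Proposition 5.1.

Fix $a_s<a'<b'<b_s$. Let $L'$ be any $(f_s,a',b')$-partition of $X_s$, with open sides U and V. It suffices to prove that $\operatorname{Ind}L'\ge n-|s|-1$.

Since $X_s$ is hereditarily Lindelöf, there is a countable $S'\subseteq S$ such that U and V are open in the topology on $X_s$ generated by $\mathcal G\cup\{f_u:u\in S'\}$. Put

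$$C'=\{c\in C:\text{some }u\in S'\text{ equals or extends }sc\},\qquad X'=X_s\setminus\bigcup_{c\in C'}E_{sc}.$$

The set $C'$ is countable.

Let $u\in S'$. If u is an initial segment of s, then $X'\subseteq E_u$. Otherwise $X'\cap E_u=\emptyset$. In either case, (F1) or (F2) shows that $f_u|X'$ is continuous in the **metric** topology.

Thus $U\cap X'$ and $V\cap X'$ are metrically open in $X'$. By (F1), $L'\cap X'$ is an $(h_{i_s},a',b')$-partition of $X'$ in the metric topology. Applying (D4) in $A_s$, we obtain $L\in\mathcal L_s$ with

$$L\cap X'\subseteq L'.$$

If $|s|=n-1$, then $C'=\emptyset$ and $L\in\mathcal T$. So $L\cap X'=L\cap X$ is nonempty, and $\operatorname{Ind}L'\ge0$.

If $|s|<n-1$, use (4) to choose $c\notin C'$ with $sc\in S$ and $A_{sc}\subseteq L$. Then

$$X_{sc}\subseteq L\cap X'\subseteq L'.$$

The induction hypothesis and (D2) give $\operatorname{Ind}L'\ge n-|s|-1$. This proves Proposition 5.1. ∎

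## 6. Proofs of the theorems

### Proof of Theorem A

Form the cosmic space

$$Y=(C\times I^d)\ \oplus\bigoplus_{1\le j\le n,\ j<\infty}Y_j.$$

On each $Y_j$, use the functions, the map π and the wide sets from Proposition 5.1. On $C\times I^d$, use the d coordinate functions of $I^d$ and the $\{0,1\}$-valued coordinate functions of C. There let π be the projection to C, and take all wide closed sets.

Extend each function by zero to the other summands, and add the characteristic functions of the summands. Since $1\le d\le n$, the result is a $(d,n)$-family on Y. We have specified at most $\mathfrak c$ wide sets. By Proposition 4.1, some $X\subseteq Y$ meets all of them and satisfies

$$\dim X^k\le d,\qquad \operatorname{ind}X^k\le n\qquad(k\ge1).$$

Proposition 5.1 gives $\operatorname{Ind}(X\cap Y_j)\ge j$ for every j in the sum. Hence $\operatorname{Ind}X\ge n$.

Suppose that $X\cap(C\times I^d)$ has dimension less than d. By (D5), there are partitions $L_1,\dots,L_d$ of $C\times I^d$, one between each pair of opposite faces, whose intersection misses X. By (D6), this closed intersection projects onto C. It is therefore wide and meets X, a contradiction. Hence $\dim X\ge d$.

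Since X embeds in every $X^k$, the theorem follows from (D1) and (D2). ∎

### Proof of Theorem B

The statements about F(X) and A(X) follow from Theorem A and Proposition 3.1. For the connected example, we apply the cone construction of [JMSS, Section 3], using a fan of Knaster–Kuratowski type.

Identify $C\times I$ with $C\times I\times\{0\}^{d-1}\subseteq Y$, and put $Z=X\cap(C\times[0,1))$. This set meets every wide compact subset of $C\times[0,1)$. Let Γ be the compact metrizable cone obtained from $C\times I$ by collapsing $C\times\{1\}$ to a point v.

We claim that $Z\cup\{v\}\subseteq\Gamma$ is connected. Otherwise it is covered by disjoint open sets $U,V\subseteq\Gamma$ with $v\in U$ and some $(c,\lambda)\in V\cap Z$. The set $L=\Gamma\setminus(U\cup V)$ is a compact subset of $C\times[0,1)$ that misses Z. For every $c'$ near c, the segment of Γ over $c'$ meets both U and V, and hence meets L. So L is wide, a contradiction.

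Now let

$$X^*=(X\times Z)\cup\{v\},$$

regarded as a subspace of the cone over $\beta X\times C$ with vertex v. This space is cosmic and contains a copy of X. It is connected, being a union of copies of $Z\cup\{v\}$ that share v.

Each $(X^*)^k$ is a finite union of locally closed copies of spaces $(X\times Z)^j$, with $0\le j\le k$. All of these embed in finite powers of X. Therefore $\dim(X^*)^k=d$ and $\operatorname{ind}(X^*)^k=n$ for every $k\ge1$.

By Proposition 3.1, $P(X^*)$ is a precompact abelian cosmic group with dim = d and ind = Ind = n. Write it additively, and let G be the subgroup generated by $X^*-v$. This generating set is connected and contains zero, so G is connected. Since G lies in $P(X^*)$ and contains a copy of $X^*$, it has the required dimensions by (D1) and (D2). ∎

## 7. A remark on first countability

By (F2), the neighbourhoods of a point $(p,r,t)$ in τ are generated by ρ and the finitely many $f_s$ with s an initial segment of p. Thus the space X constructed for Theorem A is first countable.

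This contradicts [L1, Theorem 2.1], which asserts that dim = Ind for first countable cosmic spaces. One step in the proof given there fails, as can be seen without dimension theory.

That proof takes a coarser metrizable topology μ and, for each member F of a closed network, a cover $\mathcal V$ of the complement of F by μ-open sets. It claims that for every open $O\supseteq F$ there is an open $U\supseteq F$ such that all members of $\mathcal V$ meeting U lie in O. The complement of $\bigcup\{V\in\mathcal V:V\not\subseteq O\}$ would then be a μ-closed set between U and O. So every point would have a base of μ-closed neighbourhoods.

This conclusion is false in general. Give $C\times M$ the topology generated by ρ and all the functions

$$f_c(p,r,t)=r_{\Delta_c(p)}(0),\qquad c\in C.$$

As above, this space is cosmic and first countable. Any coarser metrizable topology μ is second countable. It is therefore contained in the topology generated by ρ and countably many of the $f_c$. Fix c outside that countable set.

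Let y be the point with $p=c$ and all $r_i=0$, and let W be a neighbourhood of y. For some k, W contains every point with

$$\Delta_c(p)\ge k,\qquad r_0=\dots=r_{k-1}=0,\qquad f_c=0.$$

Let z be the point with $p=c$, with $r_i=0$ for $i<k$, and with $r_i=(1,0,0,\dots)$ for $i\ge k$. For $j>k$, obtain $z_j$ from z by changing the j-th digit of p and replacing $r_j$ by 0. Then $z_j\in W$ and $z_j\to z$ in μ, while $f_c(z)=1$. Hence the neighbourhood $\{f_c<1\}$ of y contains no μ-closed neighbourhood of y.

No result of [L1] or [L2] is used in this paper.
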